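# Frequency-Uniform Coercive Boundary Integral Equations for Elastic Scattering in Anisotropic Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a time-harmonic elastic wave scattered by a rigid, star-shaped Lipschitz body in a homogeneous medium of arbitrary anisotropy. We derive a boundary integral equation for the surface traction and prove that it is coercive in $L^2$ at every frequency, in two and three dimensions. The coercivity constant is computed exactly and does not depend on the frequency. Hence every Galerkin discretization is stable, with no condition on the mesh. The main tool is an inequality for radiating solutions on a sphere which depends on the wave speeds only through the smallest one. As a further application, we obtain a frequency-uniform coercive integral formulation of the Helmholtz transmission problem for a star-shaped inclusion that is stiffer and lighter than its surroundings.

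**Keywords:** Linear elasticity, anisotropic media, boundary integral equation, coercivity, high-frequency scattering, Rellich identity.

## 1 Introduction

Scattering of elastic waves occurs in seismology and ultrasonic testing, where the wavelength is often small compared with the scatterer. In a homogeneous background the problem can be reduced to an integral equation on the surface of the obstacle. The classical analysis of such equations rests on Gårding inequalities (see, e.g., [12]). It guarantees stability of a Galerkin method only beyond a threshold, which is in general unknown and frequency dependent. This is a serious restriction for the small, oscillatory trial spaces used at high frequencies [1]. A coercive formulation removes the threshold altogether.

For the sound-soft Helmholtz problem, Spence, Chandler-Wilde, Graham and Smyshlyaev [16] introduced the star-combined operator, which is coercive uniformly in the wavenumber on all star-shaped Lipschitz domains. High-frequency coercivity of the standard combined operator was proved for circles and spheres in [7] and for a class of smooth, strictly convex domains in [17]. For Laplace's equation, coercive second-kind equations on general Lipschitz domains were constructed in [3]. In elasticity, frequency-explicit estimates are available for interior problems with absorbing boundary conditions (see, e.g., [5]). To the best of our knowledge, no frequency-uniform coercive integral equation is known for elastic obstacles, even in an isotropic medium.

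The difficulty lies at infinity. The proof in [16] uses the Morawetz–Ludwig multiplier $x\cdot\nabla+\frac{N-1}{2}-ik|x|$ of [15], which cancels the leading term of an outgoing wave. An elastic wave has at least two wavenumbers, and no choice of $k$ cancels both. In a crystal the wavenumbers also depend on the direction and may coalesce, and separation of variables is not available.

The first part of this paper resolves the problem for rigid obstacles, for every positive definite stiffness tensor. We replace $k|x|$ by a constant and show that the resulting boundary term on a surrounding sphere has a sign (Lemma 2.6). For the Helmholtz equation, inequalities of this kind are due to Chandler-Wilde and Monk [2]; see also [14]. Our proof uses the outgoing translation representation of Lax and Phillips [10, 11], which reduces the inequality to a family of one-dimensional transport equations. It needs neither smoothness nor curvature of the slowness surface.

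The second part treats penetrable obstacles for scalar waves. Since our multiplier has a constant coupling parameter, it can be used in two media at once. Combining it with the comparison of Rellich identities across an interface, as in [8, 14], yields a coercive combination of the two Calderón identities.

Two limitations should be stated. The transmission result does not cover the vectorial elastic problem (Remark 3.2). Also, we do not claim that the growth rate of our continuity constants is optimal.

The paper is arranged as follows. In Section 2 we state and prove the results for rigid obstacles, postponing the inequality on the sphere to Section 2.3. The transmission problem is treated in Section 3.

## 2 Coercive formulation for rigid obstacles

### 2.1 Mathematical formulations

Let $\Omega\subset\mathbb R^N$ ($N=2,3$) be a rigid body with boundary $\Gamma$ and exterior unit normal $\nu$. Its exterior $\Omega^c:=\mathbb R^N\setminus\overline\Omega$ is filled with a medium of constant density $\rho>0$ and constant real stiffness tensor $\mathcal C=(C_{ijkl})$. For a frequency $\omega>0$, the wave operator and the traction are
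$$
\mathcal Lu:=-\nabla\cdot(\mathcal C:\nabla u)-\rho\omega^2u,\qquad Tu:=(\mathcal C:\nabla u)\nu .
$$
Here $(\nabla u)_{kl}=\partial_lu_k$ and $(\mathcal C:H)_{ij}=\sum_{k,l}C_{ijkl}H_{kl}$. The products $\cdot$ and $:$ are bilinear. We write $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$ for the $L^2$ inner products on $\mathbb R^N$ and $\Gamma$, and $\|\cdot\|_\Gamma$ for the norm of $L^2(\Gamma)$. The superscripts $+$ and $-$ denote limits on $\Gamma$ from $\Omega^c$ and $\Omega$.

Put $B_R=\{|x|<R\}$ and $\Gamma_R=\partial B_R$. We shall use the following assumptions.

* **(A1)** $\Omega$ is a bounded Lipschitz domain with connected exterior, and $\overline\Omega\subset B_R$. The incident field $u^{in}\in H^2(B_R)^N$ satisfies $\mathcal Lu^{in}=0$ in $\Omega$.
* **(A2)** $C_{ijkl}=C_{klij}=C_{jikl}$, and $\mathcal C$ is positive definite on symmetric matrices.
* **(A3)** $\Omega$ is star-shaped in the sense that $\delta:=\operatorname{ess\,inf}_\Gamma\, x\cdot\nu>0$.

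The acoustic tensor is defined by $K(\xi)a=(\mathcal C:(a\otimes\xi))\xi$. It is symmetric, even in $\xi$, and positive definite for $\xi\ne0$. For $\theta\in\mathbb S^{N-1}$ we choose, measurably, a real orthonormal basis $p_j(\theta)$ with
$$
K(\theta)p_j=\rho c_j^2\,p_j,\qquad c_j(\theta)>0 .
$$
The smallest phase velocity is $c_*:=\min_{j,\theta}c_j(\theta)>0$.

We define the outgoing Green's tensor by limiting absorption. Let $z=\omega+i\varepsilon$ with $\varepsilon>0$, and let $\psi$ be a Schwartz function. Polar coordinates, partial fractions and the substitution $(r,\theta)\to(-r,-\theta)$ give
$$
\int_{\mathbb R^N}(K(\xi)-\rho z^2)^{-1}\psi(\xi)\,d\xi
=\frac1{2\rho z}\int_{\mathbb S^{N-1}}\sum_jp_j\otimes p_j\int_{\mathbb R}\frac{|r|^{N-1}\psi(r\theta)}{c_jr-z}\,dr\,d\theta. \tag{2.1}
$$
The points $\omega/c_j$ lie in a compact subset of $(0,\infty)$, so the inner integrals converge uniformly in $\theta$ as $\varepsilon\downarrow0$. The limit is a tempered distribution, whose inverse Fourier transform we denote by $G$. It is a two-sided fundamental solution of $\mathcal L$, and $G(x)=G(-x)=G(x)^\top$.

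**Definition 2.1.** A field is *radiating* if, outside some ball, it equals $G*F$ for a compactly supported distribution $F$.

In an isotropic medium this is equivalent to the Kupradze radiation condition. Since $G*\mathcal Lw=w$ for compactly supported $w$, every radiating field on $\mathbb R^N$ satisfies
$$
u=G*\mathcal Lu. \tag{2.2}
$$
The scattering problem is to find a radiating field $u^{sc}$, of class $H^1$ on bounded parts of $\Omega^c$, such that
$$
\mathcal Lu^{sc}=0\quad\text{in }\Omega^c,\qquad u:=u^{in}+u^{sc}=0\quad\text{on }\Gamma. \tag{2.3}
$$

Let $S\varphi=G*(\varphi\,ds)$ be the single layer potential on $\Gamma$. For a real constant $\eta$ set
$$
Mu:=(x\cdot\nabla)u+(\alpha-i\eta)u,\qquad \alpha:=\frac{N-1}2 .
$$
Our boundary integral operator is $A\varphi:=(MS\varphi)^-$. By the jump relations,
$$
A\varphi(x)=\tfrac12(x\cdot\nu)K(\nu)^{-1}\varphi(x)+\mathrm{p.v.}\!\int_\Gamma\big(x\cdot\nabla_x+\alpha-i\eta\big)G(x-y)\varphi(y)\,ds(y).
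$$
Finally, define the energy and the constant $\kappa$ by
$$
E_D(u):=\int_{D\setminus\Gamma}\big[(\mathcal C:\nabla u):\nabla\overline u+\rho\omega^2|u|^2\big]dx,\qquad
\kappa:=\tfrac12\operatorname*{ess\,inf}_{\Gamma}\lambda_{\min}\big((x\cdot\nu)K(\nu)^{-1}\big).
$$
Note that $\kappa$ does not depend on $\omega$, and that $\kappa>0$ if and only if (A3) holds.

**Theorem 2.2.** *Assume (A1) and (A2). Let $\omega>0$ and $\eta\ge\omega R/c_*$.*

*(i) The operator $A$ is bounded on $L^2(\Gamma)^N$, and*
$$
2\operatorname{Re}(A\varphi,\varphi)_\Gamma\ \ge\ \int_\Gamma(x\cdot\nu)K(\nu)^{-1}\varphi\cdot\overline\varphi\,ds+E_{B_R}(S\varphi). \tag{2.4}
$$
*Moreover, $\inf_{\|\varphi\|_\Gamma=1}\operatorname{Re}(A\varphi,\varphi)_\Gamma=\kappa$.*

*(ii) If (A3) holds, then (2.3) has a unique solution. It is given by $u^{sc}=-S\varphi$, where the traction $\varphi=T^+u$ is the unique solution in $L^2(\Gamma)^N$ of*
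$$
A\varphi=Mu^{in}\quad\text{on }\Gamma. \tag{2.5}
$$

*(iii) If $\eta=\omega R/c_*$ and $\omega\ge\omega_0>0$, then $\|A\|\le C\omega$ with $C$ independent of $\omega$.*

**Corollary 2.3.** *Assume (A1)–(A3), and let $\eta=\omega R/c_*$.*

*(i) For every closed subspace $X_h\subset L^2(\Gamma)^N$ there is a unique $\varphi_h\in X_h$ with $(A\varphi_h,\psi)_\Gamma=(Mu^{in},\psi)_\Gamma$ for all $\psi\in X_h$. It satisfies $\|\varphi_h\|_\Gamma\le\kappa^{-1}\|Mu^{in}\|_\Gamma$ and, for $\omega\ge\omega_0$,*
$$
\|\varphi-\varphi_h\|_\Gamma\le C\omega\inf_{\psi\in X_h}\|\varphi-\psi\|_\Gamma ,
$$
*with $C$ independent of $\omega$ and $X_h$.*

*(ii) For all $\omega>0$, the solution of (2.3) satisfies*
$$
\|T^+u\|_\Gamma\le\kappa^{-1}\|Mu^{in}\|_\Gamma,\qquad E_{B_R\setminus\overline\Omega}(u^{sc})\le(2\kappa)^{-1}\|Mu^{in}\|_\Gamma^2 .
$$

**Remark 2.4.** In an isotropic medium with Lamé constants $\lambda,\mu$, one may take $\eta=k_sR$, where $k_s=\omega\sqrt{\rho/\mu}$. In this case $\kappa=\delta/(2\lambda+4\mu)$. The scalar analogue of $A$, with $\eta$ replaced by $k|x|$, is the star-combined operator of [16].

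### 2.2 A Hermitian form on the Cauchy data

Let $\mathcal H:=H^1(\Gamma)^N\times L^2(\Gamma)^N$, with norm
$$
\|\Phi\|_\omega^2:=\|\nabla_\Gamma f\|_\Gamma^2+\omega^2\|f\|_\Gamma^2+\|g\|_\Gamma^2,\qquad\Phi=(f,g).
$$
We denote Cauchy data by $\gamma^\pm u:=(u^\pm,T^\pm u)$. For $\Phi\in\mathcal H$, let $F_\Phi$ be the distribution $\phi\mapsto\int_\Gamma(g\cdot\phi-f\cdot T\phi)\,ds$, and put
$$
U:=G*F_\Phi,\qquad U^0:=G^0*F_\Phi,
$$
where $G^0$ is the static Green's tensor. If $\Phi=(0,\varphi)$, then $U=S\varphi$.

We need three known facts about symmetric, strongly elliptic systems with constant coefficients on Lipschitz domains.

* **(F1)** The nontangential maximal functions of $U^0$ and $\nabla U^0$, taken over truncated cones on either side of $\Gamma$, are bounded in $L^2(\Gamma)$ by $C\|\Phi\|_{H^1\times L^2}$. The $H^1$ norm of $U^0$ on bounded parts of $\mathbb R^N\setminus\Gamma$ obeys the same bound. Nontangential limits exist almost everywhere and are consistent with the weak Cauchy data, and $\gamma^-U^0-\gamma^+U^0=\Phi$. See [6] for the Lamé system and [9, 13] in general. These results rest on [4].
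* **(F2)** The operator $V\varphi:=S\varphi|_\Gamma$ is Fredholm of index zero from $H^{-1/2}(\Gamma)^N$ to $H^{1/2}(\Gamma)^N$ [12, Theorem 7.6].
* **(F3)** An $H^1$ solution whose Dirichlet trace lies in $H^1$ has its traction in $L^2$. This is a theorem of Nečas; see [12, Theorem 4.24].

Since $F_\Phi\in H^{-2}$, we have $U\in L^2_{loc}$. Therefore
$$
w:=U-U^0\in H^2_{loc}(\mathbb R^N)^N,\qquad-\nabla\cdot(\mathcal C:\nabla w)=\rho\omega^2U. \tag{2.6}
$$
By (F1) and (2.2), $U$ is the unique radiating solution of $\mathcal LU=0$ in $\mathbb R^N\setminus\Gamma$ with $\gamma^-U-\gamma^+U=\Phi$. The Calderón projectors
$$
P^-\Phi:=\gamma^-U,\qquad P^+\Phi:=-\gamma^+U
$$
are bounded on $\mathcal H$, and $P^-+P^+=I$.

Next we recall the Rellich identity. Write $\sigma=\mathcal C:\nabla u$ and $e=\sigma:\nabla\overline u$. For smooth $u$, the symmetry of $\mathcal C$ gives
$$
2\operatorname{Re}(\sigma:\nabla\overline{Mu})=\nabla\cdot(xe)+e,\qquad
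2\operatorname{Re}(u\cdot\overline{Mu})=\nabla\cdot(x|u|^2)-|u|^2 .
$$
Integrating over a bounded domain $D$ with outward normal $n$, we obtain
$$
J_{\partial D}(u):=\int_{\partial D}\Big[2\operatorname{Re}(\sigma n\cdot\overline{Mu})-(x\cdot n)\big(e-\rho\omega^2|u|^2\big)\Big]ds
=E_D(u)-2\operatorname{Re}\int_D\mathcal Lu\cdot\overline{Mu}\,dx. \tag{2.7}
$$
The identity also holds for $U$ in $\Omega$ and in $B_R\setminus\overline\Omega$. To see this, exhaust these domains by the smooth domains of [18, Theorem 1.12]. The boundary terms converge by (F1) for $U^0$, and by the trace theorem for $w$.

The integrand on $\Gamma$ depends only on the Cauchy data. For $\Phi=(f,g)\in\mathcal H$ put
$$
\nabla\Phi:=\nabla_\Gamma f+\Big[K(\nu)^{-1}\big(g-(\mathcal C:\nabla_\Gamma f)\nu\big)\Big]\otimes\nu,\qquad
M\Phi:=(\nabla\Phi)x+(\alpha-i\eta)f .
$$
If $\Phi=\gamma^\pm U$, these are the boundary values of $\nabla U$ and $MU$. For $\Psi=(f',g')$ define the Hermitian form
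$$
Q(\Phi,\Psi):=\int_\Gamma\Big[g\cdot\overline{M\Psi}+M\Phi\cdot\overline{g'}-(x\cdot\nu)\big((\mathcal C:\nabla\Phi):\overline{\nabla\Psi}-\rho\omega^2f\cdot\overline{f'}\big)\Big]ds, \tag{2.8}
$$
and write $Q(\Phi)=Q(\Phi,\Phi)$. Then (2.7) becomes
$$
Q(P^-\Phi)=E_\Omega(U),\qquad Q(P^+\Phi)=J_{\Gamma_R}(U)-E_{B_R\setminus\overline\Omega}(U). \tag{2.9}
$$
If $\Psi=(0,\psi)$, then $\nabla\Psi=K(\nu)^{-1}\psi\otimes\nu$, and the first and third terms in (2.8) cancel. Hence
$$
Q(\Phi,(0,\psi))=(M\Phi,\psi)_\Gamma,\qquad Q((0,\psi))=\int_\Gamma(x\cdot\nu)K(\nu)^{-1}\psi\cdot\overline\psi\,ds. \tag{2.10}
$$

**Lemma 2.5.** *Set $\mathcal R(\Phi):=E_{B_R}(U)-J_{\Gamma_R}(U)$. For all $\Phi\in\mathcal H$,*
$$
2\operatorname{Re}Q(P^-\Phi,\Phi)=Q(\Phi)+\mathcal R(\Phi),\qquad2\operatorname{Re}Q(P^+\Phi,\Phi)=Q(\Phi)-\mathcal R(\Phi).
$$

*Proof.* Since $P^-+P^+=I$, the two left-hand sides have sum $2Q(\Phi)$ and difference $2Q(P^-\Phi)-2Q(P^+\Phi)$. By (2.9) this difference equals $2\mathcal R(\Phi)$. $\square$

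The sign of $\mathcal R$ follows from the next lemma, which is proved in Section 2.3.

**Lemma 2.6.** *Let $u$ be a radiating solution of $\mathcal Lu=0$ in $|x|>R_0$, and let $R>R_0$. If $\eta\ge\omega R/c_*$, then $J_{\Gamma_R}(u)\le0$.*

In particular,
$$
\mathcal R(\Phi)\ge E_{B_R}(U)\ge0\qquad\text{if }\eta\ge\omega R/c_*. \tag{2.11}
$$
This inequality also controls the size of the projectors.

**Lemma 2.7.** *For $\omega\ge\omega_0$ we have $\|P^\pm\Phi\|_\omega\le C\omega\|\Phi\|_\omega$, with $C$ independent of $\omega$.*

*Proof.* Let $X=\|P^-\Phi\|_\omega+\|P^+\Phi\|_\omega$ and $Y^2=E_{B_{2R}}(U)+\|\Phi\|_\omega^2$. We use Lemma 2.5 and (2.11) with radius $2R$ and $\eta=2\omega R/c_*$. The corresponding form $Q$ is bounded in $\|\cdot\|_\omega$ uniformly for $\omega\ge\omega_0$. Since $\|\Phi\|_\omega\le X$, it follows that
$$
Y^2\le CX\|\Phi\|_\omega .
$$
Korn's inequality on each side of $\Gamma$ gives
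$$
\|U\|_{H^1(B_{2R}\setminus\Gamma)}+\omega\|U\|_{L^2(B_{2R})}\le CY .
$$
By (F1), (2.6) and interior regularity, $\|w\|_{H^1(B_{2R})}\le CY$ and $\|w\|_{H^2(B_R)}\le C\omega Y$. We apply the trace inequality $\|v\|_\Gamma^2\le C\|v\|_{L^2}\|v\|_{H^1}$ to $\nabla w$ and to $U$, and obtain
$$
\|\nabla w\|_\Gamma^2+\omega^2\|U^\pm\|_\Gamma^2\le C\omega Y^2 .
$$
Together with (F1), this yields $X^2\le C\omega Y^2\le C\omega X\|\Phi\|_\omega$. $\square$

**Proof of Theorem 2.2.** We have $A\varphi=MP^-(0,\varphi)$. Thus $A$ is bounded, and (iii) follows from Lemma 2.7.

(i) With $\Phi=(0,\varphi)$, Lemma 2.5 and (2.10) give
$$
2\operatorname{Re}(A\varphi,\varphi)_\Gamma=\int_\Gamma(x\cdot\nu)K(\nu)^{-1}\varphi\cdot\overline\varphi\,ds+\mathcal R((0,\varphi)). \tag{2.12}
$$
Now (2.11) implies (2.4), so the infimum is at least $\kappa$.

For the reverse inequality, recall that $S$ is bounded from $H^{-1/2}(\Gamma)^N$ to $H^1(B_{2R})^N$. By interior regularity near $\Gamma_R$,
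$$
|\mathcal R((0,\varphi))|\le C_{\omega,\eta}\|\varphi\|^2_{H^{-1/2}(\Gamma)} .
$$
Given $\varepsilon>0$, let $\Gamma'\subset\Gamma$ be the set on which the least eigenvalue of $(x\cdot\nu)K(\nu)^{-1}$ is below $2\kappa+\varepsilon$. It has positive measure. Let $a(x)$ be a measurable unit eigenvector for this eigenvalue, and let $(t_n)$ be an orthonormal sequence in $L^2(\Gamma')$. The functions $\varphi_n=t_na$, extended by zero, have unit norm and tend to zero in $H^{-1/2}(\Gamma)^N$. By (2.12), $\limsup\operatorname{Re}(A\varphi_n,\varphi_n)_\Gamma\le\kappa+\varepsilon/2$.

(ii) Every $\psi\in H^{-1/2}(\Gamma)^N$ satisfies $\psi=T^-S\psi-T^+S\psi$. Hence, by (F3), $V\psi\in H^1(\Gamma)^N$ implies $\psi\in L^2(\Gamma)^N$.

We first show that
$$
V\psi=0\quad\Longrightarrow\quad S\psi=0\ \text{ in }\Omega^c. \tag{2.13}
$$
If $V\psi=0$, then $P^+(0,\psi)$ has vanishing first component. So $Q(P^+(0,\psi))\ge0$ by (2.10) and (A3). Then (2.9) and Lemma 2.6 give $E_{B_R\setminus\overline\Omega}(S\psi)=0$. Since $R$ may be enlarged, together with $\eta$, (2.13) follows.

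To prove uniqueness, let $u^{sc}$ be a radiating solution with zero trace. By (2.2), its extension by zero equals $S\psi$ with $\psi=-T^+u^{sc}$. Since $V\psi=0$, (2.13) gives $u^{sc}=0$.

To prove existence, note that $V$ is symmetric with respect to the bilinear duality on $\Gamma$. By (F2), its range is the annihilator of its kernel. If $V\psi=0$, then (2.13) shows that $\psi=T^-v$, where $v=S\psi|_\Omega\in H_0^1(\Omega)^N$ and $\mathcal Lv=0$. Betti's formula gives
$$
\int_\Gamma u^{in}\cdot\psi\,ds=\int_\Gamma v\cdot Tu^{in}\,ds=0 .
$$
Thus $V\varphi_0=u^{in}|_\Gamma$ has a solution $\varphi_0$. It lies in $L^2(\Gamma)^N$ because $u^{in}|_\Gamma\in H^1(\Gamma)^N$.

The field $v_0=(u^{in}-S\varphi_0)|_\Omega$ belongs to $H^1_0(\Omega)^N$ and solves $\mathcal Lv_0=0$. By (2.2), its extension by zero equals $S(T^-v_0)$. Hence $\varphi:=\varphi_0+T^-v_0\in L^2(\Gamma)^N$ satisfies
$$
S\varphi=u^{in}\quad\text{in }\Omega. \tag{2.14}
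$$
It follows that $u^{sc}=-S\varphi$ solves (2.3), and the jump relation gives $T^+u=\varphi$. Applying $M$ to (2.14) and taking interior limits yields (2.5). This equation has only one solution, since $\kappa>0$. $\square$

**Proof of Corollary 2.3.** Assertion (i) follows from Theorem 2.2, the Lax–Milgram theorem and Céa's lemma. By (2.4) and (2.5),
$$
2\kappa\|\varphi\|_\Gamma^2+E_{B_R}(S\varphi)\le2\|Mu^{in}\|_\Gamma\|\varphi\|_\Gamma ,
$$
which implies both estimates in (ii). $\square$

### 2.3 Properties of radiating solutions on a sphere

In this section we prove Lemma 2.6. After dividing $\mathcal L$ by $\rho$, we may assume that $\rho=1$.

Multiply $u$ by a smooth cut-off function which vanishes near $\overline{B_{R_0}}$ and equals one in a neighborhood of $\{|x|\ge R\}$. This does not change $J_{\Gamma_R}(u)$. By (2.2), the new field is $u=G*f$ with $f=\mathcal Lu\in C_0^\infty(B_R)^N$. In view of (2.7), it remains to prove the following inequality.

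**Lemma 2.8.** *Let $f\in C_0^\infty(B_R)^N$, $u=G*f$ and $\eta\ge\omega R/c_*$. Then*
$$
E_{B_R}(u)\le2\operatorname{Re}(Mu,f).
$$

*Proof.* For a quantity $q$ depending on $(\theta,j)$ we write
$$
\langle q\rangle:=(2\pi)^{1-N}\int_{\mathbb S^{N-1}}\sum_jq(\theta,j)\,d\theta .
$$
We abbreviate $c=c_j(\theta)$, $p=p_j(\theta)$ and $k=\omega/c$. The Fourier transform is $\widehat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$.

*Step 1. Reduction to transport equations.* For $g\in C_0^\infty(B_R)^N$ define
$$
g^\sharp(s):=\frac1{2\pi}\int_{\mathbb R}e^{irs}(r+i0)^\alpha\,p\cdot\widehat g(r\theta)\,dr,\qquad s\in\mathbb R .
$$
The function $p\cdot\widehat g(r\theta)$ is the one-dimensional Fourier transform of
$$
\beta(t):=\int_{x\cdot\theta=t}p\cdot g,\qquad\beta\in C_0^\infty(-R,R).
$$
Hence $g^\sharp(s)$ is a constant multiple of $\beta'(s)$ if $N=3$, and of $\int_s^\infty(t-s)^{-1/2}\beta'(t)\,dt$ if $N=2$. For $s<-R$ the last integral equals $\frac12\int(t-s)^{-3/2}\beta(t)\,dt$. In both dimensions, therefore, $g^\sharp$ is smooth and
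$$
g^\sharp(s)=0\ \text{ for }s\ge R,\qquad g^\sharp=O(|s|^{-3/2}),\quad(g^\sharp)'=O(|s|^{-5/2})\ \text{ as }s\to-\infty, \tag{2.15}
$$
uniformly in $(\theta,j)$.

Set
$$
v(s):=\frac ic\int_{-\infty}^se^{ik(s-t)}f^\sharp(t)\,dt,\qquad\text{so that}\qquad cv'=i(\omega v+f^\sharp). \tag{2.16}
$$
The function $v$ is bounded. Since $k$ is bounded away from zero, an integration by parts and (2.15) show that $v,v'=O(|s|^{-3/2})$ as $s\to-\infty$.

For $\operatorname{Im}z>0$, the function $(cr-z)^{-1}$ is the Fourier transform of $\frac ic e^{izs/c}\mathbf 1_{s>0}$. We apply (2.1) and Parseval's identity in $r$, and let $z\to\omega$ by dominated convergence. This gives
$$
(u,g)=\frac1{2\omega}\Big\langle\int_{-\infty}^Rv\,\overline{g^\sharp}\,ds\Big\rangle\qquad\text{for all }g\in C_0^\infty(B_R)^N. \tag{2.17}
$$

*Step 2. Evaluation of $\operatorname{Re}(Mu,f)$.* The formal adjoint of $M$ is
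$$
M^*f=-(x\cdot\nabla)f+(\alpha-N+i\eta)f .
$$
On the Fourier side it acts as $r\partial_r+\alpha+i\eta$. Since $(r+i0)^\alpha(r\partial_r+\alpha)h=r\partial_r\big((r+i0)^\alpha h\big)$, we have
$$
(M^*f)^\sharp=-(sf^\sharp)'+i\eta f^\sharp .
$$
Taking $g=M^*f$ in (2.17) and integrating by parts, we find
$$
(Mu,f)=\frac1{2\omega}\Big\langle\int_{-\infty}^R(sv'-i\eta v)\,\overline{f^\sharp}\,ds\Big\rangle .
$$
Write $v=e^{iks}b$. By (2.16), $f^\sharp=-ic\,e^{iks}b'$, and hence
$$
2\operatorname{Re}\big[(sv'-i\eta v)\overline{f^\sharp}\big]=(c\eta-\omega s)\,(|v|^2)' .
$$
We integrate by parts once more. There is no contribution from $-\infty$, and $c\eta\ge\omega R$. Therefore
$$
2\operatorname{Re}(Mu,f)=I+\frac1{2\omega}\big\langle(c\eta-\omega R)|v(R)|^2\big\rangle\ \ge\ I,\qquad
I:=\frac12\Big\langle\int_{-\infty}^R|v|^2ds\Big\rangle. \tag{2.18}
$$

*Step 3. The quantity $I$ dominates the energy in $B_R$.* Let $g\in C_0^\infty(B_R)^N$ and $H\in C_0^\infty(B_R)^{N\times N}$. For each $(\theta,j)$ put
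$$
H^\flat:=c^{-1}\big((\mathcal C:H)\theta\big)^\sharp .
$$
We claim that
$$
\Big\langle\int|g^\sharp|^2ds\Big\rangle=2(g,g),\qquad
\Big\langle\int|H^\flat|^2ds\Big\rangle\le2(\mathcal C:H,H),\qquad
\Big\langle\int g^\sharp\,\overline{H^\flat}\,ds\Big\rangle=0. \tag{2.19}
$$
The first relation is Plancherel's theorem, since $(r,\theta)\mapsto r\theta$ covers $\mathbb R^N$ twice.

For the second, the matrices $p_j\otimes\theta/c_j$ are orthonormal for the nonnegative Hermitian form $(\mathcal C:H_1):\overline{H_2}$. Bessel's inequality gives
$$
\sum_jc_j^{-2}\big|p_j\cdot(\mathcal C:\widehat H)\theta\big|^2\le(\mathcal C:\widehat H):\overline{\widehat H},
$$
and Plancherel's theorem applies again.

The third quantity in (2.19) equals
$$
(2\pi)^{-N}\int_{\mathbb S^{N-1}}\int_{\mathbb R}|r|^{N-1}\,\widehat g(r\theta)\cdot K(\theta)^{-1/2}\,\overline{(\mathcal C:\widehat H(r\theta))\theta}\;dr\,d\theta .
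$$
Its integrand is odd under $(r,\theta)\to(-r,-\theta)$, so it vanishes. This proves (2.19).

Next, $\big(-\nabla\cdot(\mathcal C:H)\big)^\sharp=-c\,(H^\flat)'$. We use (2.17), then (2.16), and then the third relation of (2.19) with $f$ in place of $g$. This yields
$$
\begin{aligned}
(\omega u,g)+(\mathcal C:\nabla u,H)
&=\frac1{2\omega}\Big\langle\int_{-\infty}^R\big(\omega v\,\overline{g^\sharp}+cv'\,\overline{H^\flat}\big)ds\Big\rangle\\
&=\frac12\Big\langle\int_{-\infty}^Rv\,\overline{(g^\sharp-iH^\flat)}\,ds\Big\rangle .
\end{aligned}
$$
By the Cauchy–Schwarz inequality and (2.19),
$$
\big|(\omega u,g)+(\mathcal C:\nabla u,H)\big|^2\le I\,\big[(g,g)+(\mathcal C:H,H)\big].
$$
Letting $g\to\omega u$ and $H\to\nabla u$ in $L^2(B_R)$, we obtain $E_{B_R}(u)\le I$. Together with (2.18), this proves Lemma 2.8, and hence Lemma 2.6. $\square$

**Remark 2.9.** The proofs of Lemmas 2.5, 2.6 and 2.8 use only that $\mathcal C$ is real, symmetric and nonnegative on matrices, and that $K(\theta)$ is positive definite. The number of components of $u$ plays no role. In particular, these lemmas hold for the scalar operator $-\mu\Delta-\rho\omega^2$. So does Lemma 2.7, where Korn's inequality is then unnecessary.

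## 3 Coercive formulation for penetrable obstacles

We now consider scalar waves, which describe acoustics and antiplane shear. Let $\Omega$ satisfy (A1) and (A3). The medium has positive constants $(\mu_0,\rho_0)$ in $\Omega^c$ and $(\mu_1,\rho_1)$ in $\Omega$. The incident field $u^{in}$ solves the equation of the exterior medium in $B_R$. We seek a field $u_1$ and a radiating field $u^{sc}$ such that
$$
\begin{aligned}
&\mu_0\Delta u^{sc}+\rho_0\omega^2u^{sc}=0\ \text{ in }\Omega^c,\qquad\mu_1\Delta u_1+\rho_1\omega^2u_1=0\ \text{ in }\Omega,\\
&u_1=u^{in}+u^{sc},\qquad\mu_1\partial_\nu u_1=\mu_0\partial_\nu(u^{in}+u^{sc})\quad\text{on }\Gamma .
\end{aligned} \tag{3.1}
$$
This problem has a unique solution, and its Cauchy data $\Phi_*:=(u_1,\mu_1\partial_\nu u_1)$ belong to $\mathcal H=H^1(\Gamma)\times L^2(\Gamma)$; see [14, Section 2].

For $j=0,1$, let $P_j^\pm$ and $Q_j$ be the projectors and the form (2.8) of the homogeneous medium $(\mu_j,\rho_j)$. In both forms we use the same parameter $\eta=\omega R\sqrt{\rho_0/\mu_0}$. Set
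$$
a(\Phi,\Psi):=Q_0(P_0^-\Phi,\Psi)-Q_1(P_1^+\Phi,\Psi),\qquad\Phi^{in}:=(u^{in},\mu_0\partial_\nu u^{in}).
$$
The forms $Q_j$ are local, so $a$ contains no compositions of integral operators.

**Theorem 3.1.** *Suppose that $\mu_1>\mu_0$ and $\rho_1<\rho_0$. Then, for all $\omega>0$ and $\Phi\in\mathcal H$,*
$$
\operatorname{Re}a(\Phi,\Phi)\ge\frac\delta2\min\Big\{\mu_1-\mu_0,\ \frac1{\mu_0}-\frac1{\mu_1},\ \rho_0-\rho_1\Big\}\,\|\Phi\|_\omega^2 .
$$
*The form $a$ is bounded on $\mathcal H$, and $|a(\Phi,\Psi)|\le C\omega\|\Phi\|_\omega\|\Psi\|_\omega$ for $\omega\ge\omega_0$. Moreover, $\Phi_*$ is the unique solution of*
$$
a(\Phi,\Psi)=Q_0(\Phi^{in},\Psi)\qquad\text{for all }\Psi\in\mathcal H. \tag{3.2}
$$

*Proof.* The interior wave speed exceeds the exterior one, so (2.11) holds for both media. By Lemma 2.5,
$$
2\operatorname{Re}a(\Phi,\Phi)\ge Q_0(\Phi)-Q_1(\Phi).
$$
For $\Phi=(f,g)$, formula (2.8) reads
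$$
Q_j(\Phi)=2\operatorname{Re}\big(x\cdot\nabla_\Gamma f+(\alpha-i\eta)f,\;g\big)_\Gamma
+\int_\Gamma(x\cdot\nu)\Big[\frac{|g|^2}{\mu_j}-\mu_j|\nabla_\Gamma f|^2+\rho_j\omega^2|f|^2\Big]ds .
$$
The first term does not depend on $j$. Hence
$$
Q_0(\Phi)-Q_1(\Phi)=\int_\Gamma(x\cdot\nu)\Big[\Big(\frac1{\mu_0}-\frac1{\mu_1}\Big)|g|^2+(\mu_1-\mu_0)|\nabla_\Gamma f|^2+(\rho_0-\rho_1)\omega^2|f|^2\Big]ds,
$$
and coercivity follows from (A3). The form $a$ is bounded because the projectors and the forms $Q_j$ are. For $\omega\ge\omega_0$ the $Q_j$ are uniformly bounded in $\|\cdot\|_\omega$, so Lemma 2.7 gives the stated estimate.

Consider the field equal to $u^{in}$ in $\Omega$ and to $-u^{sc}$ in $\Omega^c$. It is a radiating solution for medium $0$ off $\Gamma$, with jump $\Phi_*$. Therefore $P_0^-\Phi_*=\Phi^{in}$. Likewise, the extension of $u_1$ by zero is a radiating solution for medium $1$ with the same jump, so $P_1^+\Phi_*=0$. Thus $\Phi_*$ solves (3.2), and it is the only solution by coercivity. $\square$

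By Céa's lemma, every conforming Galerkin method for (3.2) is uniquely solvable and quasi-optimal, with a constant $O(\omega)$ as $\omega\to\infty$.

**Remark 3.2.** The form $a$ can also be defined for two elastic media. However, the difference of two stiffness tensors vanishes on antisymmetric matrices, so $Q_0-Q_1$ does not control the full tangential gradient. The argument above therefore does not give coercivity in $\mathcal H$ for the vectorial transmission problem, and we leave that case open.
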